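# Operational quantum tomography with optimal scaling in circuit depth

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum processor is characterized so that we can predict circuits that have not yet been run, and the circuits of interest keep growing deeper. Operational tomography supplies a gauge-free model for making such predictions, but no guarantee on their accuracy. The best general guarantee known to us uses a number of experiments quadratic in the depth $L$. Here, we give adaptive, gauge-free protocols that predict every circuit of depth at most $L$ to error $\epsilon$, for any informationally complete gate set, however noisy. For a gate set of fixed size and conditioning, $O(L/\epsilon^2+L\log^5L)$ gate applications suffice in total, and $\Omega(L/\epsilon^2)$ are necessary. The number of experiments can always be reduced to $L^{o(1)}/\epsilon^2$, and to $O(1/\epsilon^2+\log^5L)$ when $L$ is within the coherence time. A general bound polynomial in the dimension and $\log L$ is impossible: in dimension $\mathrm{polylog}\,L$, the worst-case number of experiments at constant error is $L^{\Theta(1/\log\log L)}$. Each protocol returns a physically valid gate set.

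## 1 Introduction

A useful quantum computation applies a few kinds of gates a great many times. An error that is invisible in one application may therefore decide the outcome of the whole circuit. This raises a basic question for device characterization: how much data do we need before we can trust our predictions for deep circuits?

Gate set tomography (GST) [1–3] is a natural setting for this question, since it treats the state preparation, the gates and the measurement all as unknown. Its estimates are defined only up to a gauge. Di Matteo, Gamble, Granade, Rudinger and Wiebe [4] removed this ambiguity by using a table of observable probabilities, the *operational representation*, as the model itself. They performed Bayesian inference on this table and judged the result by its prediction loss on test sequences. The evidence for their method is numerical. It does not say which experiments, or how many, make the loss small on all long sequences, and the inferred model can predict negative probabilities.

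A rigorous answer was given by Huang, Flammia and Preskill [5]. They showed that, with $n$ gates and informationally complete states and measurements, $\widetilde O(nL^2/\epsilon^2)$ experiments suffice to predict every sequence of length $L$ to error $\epsilon$. They also showed that without such an assumption the cost can be exponential in $L$. The factor $L^2/\epsilon^2$ is the price of learning each gate to accuracy $\epsilon/L$ at the shot-noise limit. To our knowledge, this remains the best finite-sample guarantee for general gate sets.

It has long been expected that deep experiments do better. Robust phase estimation [6] and unitary tomography [7] amplify errors by repeatedly doubling the circuit depth, but they concern particular rotation parameters, or a unitary accessed with trusted controls. Long-sequence GST amplifies errors by repeating short "germs." Its scaling is supported by first-order analysis about a target gate set, Fisher information and simulation [3, 8]. More recent work describes first-order gauge-invariant parameters [9], determines what is learnable with trusted single-qubit control [10], and estimates Lindbladian coefficients at near-optimal cost [11, 12]. None of these results bounds the loss uniformly over the long sequences of an arbitrary unknown gate set.

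The difficulty is that amplification is a first-order idea. A sequence of length $L$ has about $L^2$ second-order terms. Some parameters of a gate set cannot be amplified, and so are never known to accuracy $1/L$. Nothing obvious prevents their second-order contributions from overwhelming the signal.

In this paper, we control these contributions and obtain the bounds below. The table suppresses the dependence on the confidence and on the size and conditioning of the gate set.

| Gate sets | Resource | Sufficient | Necessary in the worst case |
|---|---|---|---|
| Arbitrary, from [5] | experiments | $\widetilde O(L^2/\epsilon^2)$ | |
| Arbitrary (Theorems 1, 4) | gate applications | $O(L/\epsilon^2+L\log^5L)$ | $\Omega(L/\epsilon^2)$ |
| Coherent up to depth $L$ (Theorem 2) | experiments | $O(1/\epsilon^2+\log^5L)$ | |
| Arbitrary, fixed size (Theorem 3) | experiments | $e^{O(\sqrt{\log L})}/\epsilon^2$ | |
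| Arbitrary, size $\mathrm{polylog}\,L$, $\epsilon=1/10$ (Theorems 3, 5) | experiments | $L^{O(1/\log\log L)}$ | $L^{\Omega(1/\log\log L)}$ |

All rows assume informational completeness, and none assumes a known target gate set. The improvement over [5] is in the depth; our bounds carry a higher power of $n$.

We begin by recalling the operational representation and describing one adaptive procedure that underlies all of our upper bounds. We then bound its prediction loss under three different schedules. Two examples supply the lower bounds.

## 2 Gate sets and the operational representation

### 2.1 Buttons and sequences

Following [4], we picture the device as a box with $n$ gate buttons and a light. A *gate set* on $\mathbb C^d$ consists of a state $\rho$, an effect $E$ and a quantum channel $G_a$ for each button $a$. We write sequences in operator order, so that $G_{uv}=G_uG_v$, and denote the empty sequence by $\varnothing$. An *experiment* prepares $\rho$, applies a sequence $w$ and returns one bit. The light turns on with probability
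$$p(w)=\langle\!\langle E|G_w|\rho\rangle\!\rangle .$$

Throughout, $L\ge2$ is a power of two, $0<\epsilon\le1$, $0<\delta\le1/3$, and $\log$ has base 2. The symbol $\|\cdot\|$ denotes the Frobenius norm, which is submultiplicative.

**Definition 1 (Learning to depth $L$).** A protocol *$(L,\epsilon,\delta)$-learns* a class $\mathcal C$ of gate sets if, for every true gate set in $\mathcal C$, it returns predictions $\hat p$ that satisfy
$$\max_{|w|\le L}|\hat p(w)-p(w)|\le\epsilon$$
with probability at least $1-\delta$. Each experiment may depend on the outcomes of earlier ones.

### 2.2 Informational completeness and coherence

Fix preparation fiducials $f_1,\dots,f_D$ and measurement fiducials $f'_1,\dots,f'_D$. These are sequences of length at most $\lambda$, with $D\ge2$ and $f_1=f'_1=\varnothing$. Define
$$\tilde G(w)_{ij}=p(f'_i\,w\,f_j),\qquad \tilde F=\tilde G(\varnothing).$$
The matrices $\tilde F$ and $\tilde G(a)$ make up the operational representation of [4], and $p(w)=\tilde G(w)_{11}$. We need a quantitative form of informational completeness.

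**Definition 2 (Completeness).** Let $K\ge D$. A gate set is *$K$-complete* if the span of the states $G_{f_j}|\rho\rangle\!\rangle$ is invariant under every gate, and $\tilde F$ is invertible with $\|\tilde F^{-1}\|_{\rm op}\le K/D$.

In the usual case $D=d^2$, the first condition follows from the second. Our protocols are given the fiducials and $K$.

For a $K$-complete gate set, put $M_w=\tilde F^{-1}\tilde G(w)$. This matrix is built from probabilities, so it is gauge-invariant. Let $A$ have rows $\langle\!\langle E|G_{f'_i}$ and let $B$ have columns $G_{f_j}|\rho\rangle\!\rangle$, so that $\tilde G(w)=AG_wB$. Invariance of the span gives $G_wB=BN_w$ for some matrix $N_w$, and multiplying by $A$ shows that $N_w=M_w$. Since $\|\tilde G(w)\|\le D$, we obtain
$$M_{uv}=M_uM_v,\qquad M_\varnothing=I,\qquad \|M_w\|\le K\quad\text{for all }w. \tag{1}$$
We call any family of matrices with the first two properties a *representation*.

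**Definition 3 (Coherence).** A $K$-complete gate set is *coherent up to depth $L$* if $M_w$ is invertible and $\|M_w^{-1}\|\le K$ whenever $|w|\le L$.

This covers circuits that fit within the coherence time. Suppose that $D=d^2$ and that each gate differs from some unitary channel by at most $c/L\le1/2$ in diamond norm. For $|w|\le L$, the map $G_w^{-1}$ increases the trace norm by at most $(1-c/L)^{-L}\le e^{2c}$. Since $M_w^{-1}=\tilde F^{-1}AG_w^{-1}B$, Definition 3 holds with $K$ replaced by $e^{2c}K$. The unitaries need not be known.

## 3 Implementation

Our protocols maintain a set of surviving hypotheses and shrink it with longer and longer experiments. This section describes the steps they share.

### 3.1 Probing a sequence

To *probe* $w$ at accuracy $\xi$ means to produce a matrix $\hat M_w$ with $\|\hat M_w-M_w\|\le\xi$.

**Lemma 1.** For $\xi\le1$, a probe with failure probability $\delta'$ takes $O(K^8\xi^{-2}\log(K/\delta'))$ experiments, each of length at most $|w|+2\lambda$.

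*Proof.* Put $\tau=\xi/(4K^2)$. By Hoeffding's inequality, this many experiments estimate all $2D^2$ entries of $\tilde F$ and $\tilde G(w)$ to within $\tau/D$. The estimates $\hat F$ and $\hat G$ then have error at most $\tau$ in norm, and $\|\hat F^{-1}\|_{\rm op}\le2K$. Hence
$$\|\hat F^{-1}\hat G-M_w\|=\big\|\hat F^{-1}\big[\hat G-\tilde G(w)+(\tilde F-\hat F)M_w\big]\big\|\le2K\tau(1+K)\le\xi.\qquad\square$$

### 3.2 Prior information and surviving hypotheses

Prior information enters through a class $\mathcal C$ of $K$-complete gate sets that contains the true one. It may be the class of all of them. The procedure is as follows.

1. Estimate $\tilde F$ to within $\epsilon/(4K)$. Let $V$ be the set of members of $\mathcal C$ that agree with the estimate to this accuracy.
2. In each of several rounds, probe some sequences. After probing $w$ at accuracy $\xi$, remove from $V$ every hypothesis with $\|M_w-\hat M_w\|>\xi$.
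3. Return any member of $V$.

If $V$ ever becomes empty, we stop and return any member of $\mathcal C$. We assign failure probability $\delta/3$ to step 1, divide $\delta/3$ evenly among the probes of the last round, and divide $\delta/3$ evenly among all other probes. The true gate set then survives with probability at least $1-\delta$.

The output is a physical gate set, so it is positive in the sense of [4] on sequences of every length. All comparisons involve gauge-invariant quantities, and no gauge is fixed.

We write $M\in V$ for the representation of a survivor, and measure progress by the *spread*
$$s(\ell)=\sup_{M,M'\in V}\ \max_{|w|\le\ell}\|M_w-M'_w\|.$$
Removing hypotheses never increases the spread. For two survivors and $|w|\le L$,
$$\|\tilde G(w)-\tilde G'(w)\|\le\|\tilde F-\tilde F'\|\,\|M_w\|+\|\tilde F'\|\,\|M_w-M'_w\|\le\epsilon/2+Ks(L).$$
To $(L,\epsilon,\delta)$-learn $\mathcal C$, it therefore suffices to reach
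$$s(L)\le\epsilon':=\epsilon/(2K). \tag{2}$$

### 3.3 Choosing the sequences

There are exponentially many sequences to predict. A few probes control all of them if the survivors lie close to an affine space of low dimension.

**Definition 4 (Flatness).** The set $V$ is *$(m,\xi)$-flat at length $\ell$* if there is an affine space, of dimension at most $m$, of real $D\times D$ matrix-valued functions on $\{w:|w|\le\ell\}$ with the following property. For each $M\in V$, some member $\psi$ of the space satisfies $\max_{|w|\le\ell}\|M_w-\psi(w)\|\le\xi$.

The next lemma applies the barycentric spanners of Awerbuch and Kleinberg [13]. Optimal designs are used in a similar way for approximately linear models in [14].

**Lemma 2.** Suppose $V$ is $(m,\xi)$-flat at length $\ell$. There are at most $m$ sequences, each of length at most $\ell$, such that after probing them at accuracy $\xi$ we have $s(\ell)\le6mD\xi$.

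*Proof.* Let $\varphi_1,\dots,\varphi_{m'}$, with $m'\le m$, be a basis for the directions of the affine space. To each triple $t=(w,i,j)$ assign the vector $x_t=(\varphi_1(w)_{ij},\dots,\varphi_{m'}(w)_{ij})$. These vectors span $\mathbb R^{m'}$. Choose $m'$ of them with the largest absolute determinant, and probe the corresponding sequences. By Cramer's rule, every $x_t$ is a combination of the chosen vectors with coefficients in $[-1,1]$.

Let $M$ and $M'$ survive, and let $\varphi$ be the difference of their approximants. The two survivors differ by at most $2\xi$ on each probed sequence, so the chosen entries of $\varphi$ have magnitude at most $4\xi$. Every entry of $\varphi$ therefore has magnitude at most $4m\xi$. This gives
$$\|M_w-M'_w\|\le4mD\xi+2\xi\le6mD\xi.\qquad\square$$

## 4 Prediction loss

It remains to show that a small spread at short lengths forces flatness at a longer one. We do this in three ways.

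### 4.1 The total number of button presses

Fix a reference representation $H$. For a tuple $Y=(Y_a)$ of $D\times D$ matrices, the first-order change in $H_w$ is
$$J_w(Y)=\sum_{w=xay}H_xY_aH_y,$$
where the sum runs over the positions in $w$. The functions $w\mapsto H_w+J_w(Y)$ form an affine space of dimension at most $nD^2$.

One might expect this approximation to require errors that grow linearly with length, and hence an error of order $1/L$ per gate. Square-root growth is enough. The argument is a dyadic estimate of the kind used in Young integration and the sewing lemma [15], taken at its critical exponent.

**Lemma 3.** Let $M$ and $H$ be representations, with $\|H_w\|\le K$ for all $w$. Suppose that
$$\|M_u-H_u\|\le\beta\,2^{(i-j)/2}\quad\text{whenever }|u|\le2^i\text{ and }0\le i<j.$$
Then, with $Y_a=M_a-H_a$,
$$\|M_w-H_w-J_w(Y)\|\le\tfrac12jK^2\beta^2\quad\text{for all }|w|\le2^j.$$

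*Proof.* Put $\Delta_w=M_w-H_w$ and $R_w=\Delta_w-J_w(Y)$. We have $\Delta_{uv}=\Delta_uH_v+H_u\Delta_v+\Delta_u\Delta_v$ and $J_{uv}=J_uH_v+H_uJ_v$. Thus
$$R_{uv}=R_uH_v+H_uR_v+\Delta_u\Delta_v,\qquad R_a=R_\varnothing=0.$$
Place the buttons of $w$ on the leaves of a complete binary tree of height $j$, padding with empty sequences. Unrolling the recursion writes $R_w$ as a sum with one term $H_x\Delta_u\Delta_vH_y$ for each internal node. Here $u$ and $v$ are the sequences below the node's two children, and $w=xuvy$.

There are $2^{j-i-1}$ nodes whose children have height $i$, and each contributes at most $K^2\beta^22^{i-j}$. Summing over $0\le i<j$ proves the claim. $\square$

Reaching accuracy proportional to $\sqrt{\ell/L}$ at length $\ell$ takes about $L/\ell$ experiments. Every length scale thus costs about $L$ button presses.

**Theorem 1.** Any class of $K$-complete gate sets can be $(L,\epsilon,\delta)$-learned with a total of
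$$(nK)^{O(1)}(1+\lambda)\,L\,\big(\epsilon^{-2}+\log^5L\big)\log(1/\delta)$$
button presses, using experiments of length at most $L+2\lambda$.

*Proof.* Set
$$r=\log L,\quad m=nD^2,\quad\mu=6mD,\quad C=400K^{16},\quad\gamma=\min\Big\{\frac1{C\mu r},\sqrt{\frac{\epsilon'}{C\mu r}}\Big\}. \tag{3}$$
The constant $C$ is larger than necessary here so that we can reuse it below. Put $\beta_j=\gamma2^{(j-r)/2}$. We run rounds $j=0,\dots,r$, and maintain that $s(2^i)\le\beta_i$ for all $i<j$ at the start of round $j$.

In round $j$, choose any $H\in V$. By Lemma 3, $V$ is $(m,Cr\beta_j^2)$-flat at length $2^j$. If $j<r$, we have $Cr\beta_j^2\le\beta_j/\mu$, so Lemma 2 with $\xi=\beta_j/\mu$ gives $s(2^j)\le\beta_j$. If $j=r$, we have $Cr\gamma^2\le\epsilon'/\mu$, so Lemma 2 with $\xi=\epsilon'/\mu$ gives (2).

To count presses, note that $2^j\beta_j^{-2}=L\gamma^{-2}$. By Lemma 1, the total is at most
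$$(nK)^{O(1)}(1+\lambda)\,L\,\big(r\gamma^{-2}\log(2r)+\epsilon^{-2}\big)\log(1/\delta).$$
Finally, $\gamma^{-2}\le(nK)^{O(1)}(r^2+r/\epsilon)$ and $r^2\log(2r)/\epsilon\le\epsilon^{-2}+r^4\log^2(2r)$. Therefore
$$r\gamma^{-2}\log(2r)\le(nK)^{O(1)}(\epsilon^{-2}+r^5). \tag{4}$$
This gives the stated bound. $\square$

### 4.2 The number of experiments for coherent gate sets

Theorem 1 uses many short experiments, which is costly when preparation and measurement are slow. For coherent gate sets, most of them are unnecessary. If two representations are uniformly close, then in a suitable basis their difference already obeys a square-root law.

Laws of this kind are known for isometries of Hilbert spaces and, more generally, CAT(0) spaces [16], and martingale arguments for diffusive lower bounds appear in [17]. We need a version for non-isometric maps that holds at all lengths at once. The change of basis appears only in the analysis.

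**Lemma 4.** Let $M$ and $H$ satisfy (1). Suppose that, for all $|w|\le\ell$,
$$\|M_w^{-1}\|\le K,\qquad\|H_w^{-1}\|\le K,\qquad\|M_w-H_w\|\le\beta.$$
Then there is a matrix $T$ with $\|T-I\|\le2K^3\beta$ and
$$\|M_uT-TH_u\|\le6K^6\beta\sqrt{|u|/\ell}\quad\text{for all }|u|\le\ell.$$

*Proof.* Let $\nu$ be a probability distribution on the nonempty sequences of length at most $\ell$. Define
$$z=4K^2,\qquad\omega(u)=\frac{\nu(u)\,\ell}{2z\,|u|},\qquad\Omega=\sum_u\omega(u).$$
Make independent draws, each equal to "stop" with probability $1/(1+\Omega)$ and to $u$ with probability $\omega(u)/(1+\Omega)$. Let $W=u_1u_2\cdots$ be the concatenation of the draws before the first stop. Put
$$Z=M_WH_W^{-1},\qquad T=\mathbb E Z.$$

We first bound $Z-I$. By convexity, $z^x-1\le zx$ for $x\in[0,1]$. Summing a geometric series gives
$$\mathbb E\,z^{|W|/\ell}=\Big(1-\sum_u\omega(u)\big(z^{|u|/\ell}-1\big)\Big)^{-1}\le2. \tag{5}$$
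In particular, $\Pr(|W|\le\ell)\ge1-2/z\ge1/2$.

If $W$ is nonempty, split it into $h=\lceil|W|/\ell\rceil$ blocks of length at most $\ell$. Telescoping gives $\|M_W-H_W\|\le hK^2\beta$, and we also have $\|H_W^{-1}\|\le K^h$. Since $h\le2^{h-1}$ and $h-1\le|W|/\ell$,
$$\|Z-I\|\le K^3\beta\,(2K)^{|W|/\ell}.$$
This also holds for empty $W$. By (5), $\mathbb E\|Z-I\|^2\le2K^6\beta^2$, and so $\|T-I\|\le2K^3\beta$.

Next, let $Z_t$ be the conditional expectation of $Z$ given the first $t\ge0$ draws. Let $\mathcal A_t$ be the event that these draws contain no stop and that their concatenation $W_t$ has length at most $\ell$. On $\mathcal A_t$ we have $Z_t=M_{W_t}TH_{W_t}^{-1}$. If the next draw is $u$, then
$$M_uT-TH_u=M_{W_t}^{-1}(Z_{t+1}-Z_t)H_{W_tu},$$
so that $\|Z_{t+1}-Z_t\|\ge K^{-2}\|M_uT-TH_u\|$.

Martingale increments are orthogonal, and $\sum_t\Pr(\mathcal A_t)/(1+\Omega)=\Pr(|W|\le\ell)\ge1/2$. Hence
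$$2K^6\beta^2\ge\sum_t\mathbb E\|Z_{t+1}-Z_t\|^2\ge\frac1{2K^4}\sum_u\omega(u)\|M_uT-TH_u\|^2.$$
We have shown that for every $\nu$, some $T$ in the ball $\|T-I\|\le2K^3\beta$ satisfies
$$\sum_u\nu(u)\frac{\ell}{|u|}\|M_uT-TH_u\|^2\le32K^{12}\beta^2.$$
The left side is continuous, convex in $T$ and linear in $\nu$, and both variables range over compact convex sets. By the minimax theorem [18], a single $T$ works for every $\nu$. Taking $\nu$ to be a point mass completes the proof. $\square$

**Theorem 2.** Any class of $K$-complete gate sets that are coherent up to depth $L$ can be $(L,\epsilon,\delta)$-learned with
$$(nK)^{O(1)}\big(\epsilon^{-2}+\log^5L\big)\log(1/\delta)$$
experiments, each of length at most $L+2\lambda$.

*Proof.* Use the parameters (3). We claim that if $1\le j\le r$ and $s(2^{j-1})\le\gamma$, then $V$ is $(m,Cr\gamma^2)$-flat at length $2^j$.

Splitting a sequence in two shows that $s(2^j)\le2K\gamma$. Fix $H\in V$. For each $M\in V$, apply Lemma 4 with $\ell=2^j$ and $\beta=2K\gamma$, and write $T=I+X$. Then $\|X\|\le4K^4\gamma\le1/2$, so $\|T^{-1}\|_{\rm op}\le2$. The representation $M'_w=T^{-1}M_wT$ satisfies
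$$\|M'_u-H_u\|\le24K^7\gamma\sqrt{|u|/2^j}\quad\text{for }|u|\le2^j.$$
By Lemma 3, there is a tuple $Y$ such that $\|M'_w-H_w-J_w(Y)\|\le288rK^{16}\gamma^2$ for all $|w|\le2^j$.

To return to the original basis, use $M_wT=TM'_w$ to write
$$M_w-M'_w=(XH_w-H_wX)+X(M'_w-H_w)-(M_w-H_w)X.$$
By telescoping, the first term equals $J_w(Y')$ with $Y'_a=XH_a-H_aX$. The other two terms have total norm at most $104K^{11}\gamma^2$. Thus
$$\|M_w-H_w-J_w(Y+Y')\|\le Cr\gamma^2.$$
The affine space depends only on $H$, so the claim follows.

At length 1, $V$ is $(m,0)$-flat. In rounds $j=0,\dots,r-1$ we can therefore apply Lemma 2 with $\xi=\gamma/\mu\ge Cr\gamma^2$, obtaining $s(2^j)\le\gamma$. In round $r$ we take $\xi=\epsilon'/\mu$ and obtain (2). Lemma 1 and (4) give the number of experiments. $\square$

### 4.3 The number of experiments for arbitrary gate sets

Resets and other strongly dissipative gates violate Definition 3. For these, we replace the linear approximation by a polynomial one. A sequence of length $\ell$ is a polynomial of degree $\ell$ in the gates. On a set of small spread, it is well approximated by a polynomial of far lower degree.

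**Lemma 5.** Let $b\ge2$ and $j\ge0$ be integers, and let $0<\gamma\le(8K^2b)^{-3}$. If $j\ge1$, assume $s(b^{j-1})\le\gamma$. For each $|w|\le b^j$ and each integer $t\ge1$, there is a matrix $P_{w,t}$ of real polynomials in the $nD^2$ entries of $(M_a)$, of degree at most $2^jt$, such that
$$\|M_w-P_{w,t}\|\le\gamma^{t+1}\quad\text{for all }M\in V.$$

*Proof.* For $j=0$, take $P_{w,t}=M_w$. Now let $j\ge1$, assume the result for $j-1$, and fix $H\in V$. For $|u|\le b^{j-1}$, let $P_{u,0}$ be the constant $H_u$, which has error at most $\gamma$ on $V$.

For $t\ge1$, the polynomial $Q_{u,t}=P_{u,t}-P_{u,t-1}$ has degree at most $2^{j-1}t$ and norm at most $2\gamma^t$ on $V$. For each $M\in V$, the series
$$g_u(z)=H_u+\sum_{t\ge1}z^tQ_{u,t}$$
converges for complex $|z|<1/\gamma$, and $g_u(1)=M_u$. Let $\varrho=2K\gamma^{-2/3}$. Then $\varrho\gamma\le1/(4Kb)$, so on the circle $|z|=\varrho$,
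$$\|g_u(z)-H_u\|\le4\varrho\gamma\le1/(Kb).$$

Write $w=u_1\cdots u_b$ with $|u_i|\le b^{j-1}$, and expand
$$g(z)=g_{u_1}(z)\cdots g_{u_b}(z)=\sum_{h\ge0}z^hC_h.$$
Each $C_h$ is a polynomial of degree at most $2^{j-1}h$, and $g(1)=M_w$.

To bound $g$, write each factor as $H_{u_i}+(g_{u_i}-H_{u_i})$ and multiply out. A term with $i$ differences contains $i+1$ possibly empty runs of factors $H$. By (1), each run has norm at most $K$. On $|z|=\varrho$ we therefore have
$$\|g(z)\|\le\sum_{i=0}^b\binom biK^{i+1}(Kb)^{-i}\le eK.$$
Cauchy's estimate gives $\|C_h\|\le eK\varrho^{-h}$. The polynomial $P_{w,t}=\sum_{h\le2t}C_h$ has degree at most $2^jt$, and its error is at most
$$2eK\varrho^{-(2t+1)}\le\frac{2eK}{(2K)^3}\,\gamma^{(4t+2)/3}\le\gamma^{t+1}.\qquad\square$$

**Theorem 3.** Let $k\ge1$ be an integer and put $m_k=\binom{nD^2+2^k}{2^k}$. Any class of $K$-complete gate sets can be $(L,\epsilon,\delta)$-learned with
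$$(Km_k)^{O(1)}\big(L^{6/k}+\epsilon^{-2}\big)\log(1/\delta)$$
experiments, each of length at most $L+2\lambda$. In particular, the following numbers of experiments suffice:

- $e^{O(\sqrt{\log L})}\,\epsilon^{-2}\log(1/\delta)$, if $n$ and $K$ are fixed;
- $L^{O(1/\log\log L)}\,\epsilon^{-2}\log(1/\delta)$, if $n,K\le(\log L)^{O(1)}$.

*Proof.* Set
$$b=\lceil L^{1/k}\rceil,\qquad\mu=6m_kD,\qquad\gamma=\min\big\{(8K^2b)^{-3},\ 1/\mu,\ \sqrt{\epsilon'/\mu}\big\}.$$
Suppose that $j\le k$ and that the hypothesis of Lemma 5 holds. There are at most $m_k$ monomials of degree at most $2^j$. The coefficient of each monomial in $P_{w,1}$ is a matrix-valued function of $w$. The span of these functions shows that $V$ is $(m_k,\gamma^2)$-flat at length $b^j$.

For $j=0,1,\dots$ with $b^j<L$, apply Lemma 2 with $\xi=\gamma/\mu\ge\gamma^2$. This gives $s(b^j)\le\gamma$, which is the hypothesis for the next round. The first $j$ with $b^j\ge L$ is at most $k$. In that round, apply Lemma 2 at length $L$ with $\xi=\epsilon'/\mu\ge\gamma^2$ to obtain (2). The count follows from Lemma 1, using $k\le m_k$, $b\le2L^{1/k}$ and
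$$\gamma^{-2}\le(8K^2b)^6+\mu^2+\mu/\epsilon'.$$

For the first special case, use $m_k\le(2^k+1)^{nD^2}$ and take $k=\lceil\sqrt{\log L}\rceil$. For the second, use $m_k\le(nD^2+1)^{2^k}$ and take $k=\lceil\frac12\log\log L\rceil$. $\square$

### 4.4 The Bayesian mean estimator

These experiment designs also give a guarantee for the estimator advocated in [4].

**Corollary 1.** Suppose the true gate set is drawn from a prior supported on $\mathcal C$, and data are collected by any of the protocols above that applies to $\mathcal C$. The exact posterior mean $\bar p(w)=\mathbb E[p(w)\mid\text{data}]$ satisfies
$$\mathbb E\max_{|w|\le L}\big(\bar p(w)-p(w)\big)^2\le4(\epsilon^2+\delta).$$

*Proof.* Write $\|\cdot\|_\infty$ for the maximum absolute value over $|w|\le L$. The protocol's output satisfies $\mathbb E\|p-\hat p\|_\infty^2\le\epsilon^2+\delta$. Since $\hat p$ is a function of the data, Jensen's inequality gives the same bound for $\mathbb E\|\bar p-\hat p\|_\infty^2$. Minkowski's inequality completes the proof. $\square$

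## 5 Examples

We now give two families of boxes that limit any further improvement. Both lower bounds hold for adaptive protocols that may use experiments of any length.

### 5.1 Weak depolarization

Consider a qubit with $\rho=E=|0\rangle\langle0|$. Two buttons, $x$ and $y$, perform exact $\pi/2$ rotations about the corresponding axes, and both fiducial sets are $\{\varnothing,x,y,xx\}$. Each of the other $n-2\ge1$ buttons $a$ replaces the state by $I/2$ with an unknown probability $q_a\le1/(2L)$. For an absolute constant $K$, these gate sets are $K$-complete and coherent up to depth $L$.

We use the classical simulation argument familiar from noisy metrology [19].

**Theorem 4.** For $\epsilon\le1/36$, any protocol that $(L,\epsilon,\delta)$-learns this class makes $\Omega(nL\epsilon^{-2}\log(1/\delta))$ button presses in expectation on some member of the class.

*Proof.* In the reference box, every $q_a$ equals $q_0=1/(4L)$. In alternative $a$, we change only $q_a$, to $q_1=q_0+9\epsilon/L\le1/(2L)$. Since $p(a^L)=\frac12(1+(1-q_a)^L)$, the two values of $p(a^L)$ differ by at least
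$$\tfrac12L(q_1-q_0)(1-q_1)^{L-1}\ge9\epsilon/4>2\epsilon.$$
The protocol therefore distinguishes the two boxes with error probability at most $\delta$.

Reveal to the protocol, at each press of $a$, whether the replacement occurred. Given these bits, the two boxes behave identically. Each bit contributes relative entropy at most
$$\frac{(q_1-q_0)^2}{q_1(1-q_1)}\le\frac{648\epsilon^2}{L}.$$
Let $N_a$ be the expected number of presses of $a$ on the reference box. The chain rule and the data processing inequality give
$$648\epsilon^2N_a/L\ge(1-2\delta)\ln\frac{1-\delta}{\delta}.$$
Summing over the $n-2$ alternatives proves the claim. $\square$

Thus, for fixed $n$, $K$ and $\lambda$ and for $\epsilon\le(\log L)^{-5/2}$, the bound of Theorem 1 is optimal up to a constant factor.

### 5.2 A nested combination lock

Experience with long-sequence GST suggests that polylogarithmically many experiments should always suffice. Our second example shows that this is false, and that the exponent $1/\log\log L$ in Theorem 3 has the right order.

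**Theorem 5.** For all sufficiently large $L$, there is a class of $K$-complete gate sets with $d=O(\log^3L)$, $D=d^2$, $\lambda=1$ and $n,K\le(\log L)^{O(1)}$, such that $(L,1/10,1/3)$-learning it requires at least
$$L^{(1/2-o(1))/\log\log L}$$
experiments.

The maze of [5] hides a key among states that are hard to reach. That idea alone fails here, because complete fiducials give access to every internal state. We instead make each digit of the key act weakly, and build a hierarchy in which a large signal requires all of the digits together. The rest of this section proves Theorem 5.

#### 5.2.1 The box

Set
$$k=\lceil\log\log L\rceil,\qquad Q=\big\lfloor(L^{1/k}/3)^{1/2}\big\rfloor,\qquad q=1/Q.$$
For large $L$, we have $Q\ge2^{k+2}$. Take a complete binary tree of height $k$. A *key* $y$ assigns a bit $y_v$ to each of its $2^k$ leaves. Let $q_v=q^2$ at the root, and $q_v=q$ at the other internal nodes.

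Two buttons, 0 and 1, drive the following recursive program, which begins with a call to the root.

- A call to a leaf $v$ waits for one press. If the press equals $y_v$, it returns 1 with probability $q$. In all other cases it returns 0.
- A call to an internal node $v$ sets its *flag* to 0 and begins a *trial*. A trial calls the left child, stores the result, and calls the right child. It then erases the flag to 0 with probability $q_v$. Finally, if both children returned 1, the trial *succeeds* and sets the flag to 1.
- After each trial, the call waits for a press. Pressing 1 begins another trial, and pressing 0 returns the flag. At the root, either press begins another trial.

The *null box* is the same, except that leaves always return 0. In every box, the flow of control depends only on the starting position and the presses. It does not depend on the key or on any random event.

A configuration between presses consists of the waiting node, at most $k$ flags and at most $k$ stored results. There are at most $2\cdot8^k$ configurations. We take them, together with two further states $|\mathrm{on}\rangle$ and $|\mathrm{off}\rangle$, as an orthonormal basis, so that $d=O(\log^3L)$.

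Buttons 0 and 1 measure in this basis and advance the program, leaving the two extra states fixed. The state $\rho$ is the initial configuration. The effect $E$ projects onto $|\mathrm{on}\rangle$ and the configurations whose root flag is 1.

To provide fiducials, consider the $d^2$ states $|i\rangle$, $(|i\rangle+|j\rangle)/\sqrt2$ and $(|i\rangle+\mathrm i|j\rangle)/\sqrt2$, with $i<j$. For each such state $\psi$ we add two buttons. A *reset* button prepares $\psi$. A *readout* button measures $|\psi\rangle\langle\psi|$ and prepares $|\mathrm{on}\rangle$ or $|\mathrm{off}\rangle$ according to the result. These buttons are the fiducials, except that $\varnothing$ takes the place of the reset to $\rho$ and of the readout of $|\mathrm{on}\rangle$.

Every matrix unit is a combination of $O(d)$ fiducial states with bounded coefficients, and likewise of fiducial effects. Hence $\|\tilde F^{-1}\|_{\rm op}\le d^{O(1)}$. The null box and the keyed boxes are therefore $K$-complete, with $K=d^{O(1)}$ and $n=2d^2+2$.

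#### 5.2.2 The correct key opens the lock

Let $w_y$ be the sequence that presses $y_v$ at each leaf $v$ and completes exactly $Q^2$ trials in each internal call. A call at height $j$ uses $\ell_j=Q^2(2\ell_{j-1}+1)$ presses, with $\ell_0=1$. Thus $|w_y|\le(3Q^2)^k\le L$.

If a trial succeeds with probability $\sigma$, it changes the probability $\alpha$ that the flag is 1 to $\sigma+(1-\sigma)(1-q_v)\alpha$. After $Q^2$ trials,
$$\frac{\sigma}{\sigma+q_v}\big(1-e^{-q_vQ^2}\big)\le\alpha\le\frac{\sigma}{q_v}. \tag{6}$$

Let $\alpha_j$ be the probability that a call at height $j<k$ returns 1, so that $\alpha_0=q$. The upper bound in (6) gives $\alpha_j\le q$ by induction. The lower bound, together with $e^{-Q}\le q$, then gives
$$\alpha_j/q\ge(\alpha_{j-1}/q)^2(1-q)^2,\qquad\text{so}\qquad\alpha_j\ge q(1-q)^{2^{j+1}-2}.$$
At the root, $\sigma=\alpha_{k-1}^2\ge q^2(1-2^{k+1}q)\ge q^2/2$. By (6), the box with key $y$ has
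$$p_y(w_y)\ge\tfrac13(1-e^{-1})>\tfrac15. \tag{7}$$
The null box has $p_{\rm null}(w)=0$ for every sequence of 0s and 1s.

#### 5.2.3 One experiment reveals little

**Lemma 6.** For every sequence $w$, there are numbers $\pi_w(y)\ge0$ with $\sum_y\pi_w(y)\le1$ such that
$$|p_y(w)-p_{\rm null}(w)|\le6kq+\pi_w(y).$$

*Proof.* Presses made before the last reset have no effect. After a subsequent readout, the state is supported on $|\mathrm{on}\rangle$ and $|\mathrm{off}\rangle$, and evolves independently of the key. The key therefore acts in only one stretch of 0s and 1s, applied to a state that does not depend on the key. The first press of this stretch dephases that state. By convexity, it suffices to start from one configuration and bound the total variation distance between the final configurations.

Call a trial or an internal call *old* if it is in progress at the start of the stretch. All other trials and calls, including all leaf calls, are *new*. The success of a new trial is *live* until its flag is next erased.

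We first bound the probability of live successes. Consider a call at an internal node $v$, and any fixed time during that call. We claim that
$$\sum_{y|_v}\Pr{}_y(\text{the call has a live success})\le q^2/q_v, \tag{8}$$
where the probability depends only on the part $y|_v$ of the key below $v$. We also claim that a new call at any non-root node $v$ satisfies $\sum_{y|_v}\Pr_y(\text{it returns }1)\le q$.

The second claim holds at leaves by definition. At an internal node it follows from (8), since the flag of a new call is 1 only if the call has a live success. Now suppose the second claim holds for the children of $v$. A new trial at $v$ makes two new calls, which use independent randomness and disjoint parts of the key. Its success probability, summed over $y|_v$, is therefore at most $q^2$. A success remains live through $h$ later trials with probability $(1-q_v)^h$. Summing over $h\ge0$ proves (8), and both claims follow by induction on height.

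Now run the keyed and null boxes with the same erasures. Call a trial or call *unfinished* if it is in progress at the end of the stretch. Consider three events in the keyed box.

1. A new call made by an old or unfinished trial returns 1. There are at most $4k$ such calls, so this has probability at most $4kq$.
2. An old or unfinished internal call, other than the root, has a live success when it returns or, if unfinished, at the end. There are at most $2k$ such calls, so this has probability at most $2kq$.
3. The root has a live success at the end. Call this probability $\pi_w(y)$. By (8), $\sum_y\pi_w(y)\le1$.

Suppose that none of these events occurs. New unfinished calls and trials then hold only zeros, as they do in the null box. The flag of an old call, when it returns or at the end, is determined by its starting value, the erasures, and the result of its old trial if there is one. Each input to an old trial is a value stored at the start, a 0 from a new call, or the result of an old call of smaller height. By induction on height, all of these agree in the two boxes. The final configurations thus coincide, and the union bound proves the lemma. $\square$

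*Proof of Theorem 5.* Suppose a protocol learns the class with at most $N$ experiments. Consider the event that $\hat p(w)\le1/10$ for every sequence of 0s and 1s of length at most $L$. This has probability at least $2/3$ for the null box. By (7), it has probability at most $1/3$ for each keyed box.

Couple the runs on the null box and on box $y$ until their outcomes first differ. Writing $w_1,\dots,w_N$ for the experiments chosen on the null box, we obtain
$$\frac13\le\mathbb E_{\rm null}\sum_{t=1}^N|p_y(w_t)-p_{\rm null}(w_t)|.$$
Average over the $2^{2^k}\ge L$ keys and apply Lemma 6. This gives $1/3\le N(6k/Q+1/L)$. Hence $N=\Omega(Q/k)=L^{(1/2-o(1))/\log\log L}$. $\square$

## 6 Conclusions

Operational tomography can be carried out with a worst-case guarantee on its prediction loss, at a cost far below that of learning each gate separately. The total number of button presses needed is essentially linear in the depth, and no protocol does better. The number of experiments needed is polylogarithmic within the coherence time and subpolynomial for every complete gate set. The nested lock shows that dissipative gates can force the difference between these two regimes.

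Several questions remain. We do not know whether polylogarithmically many experiments suffice for arbitrary gate sets of *fixed* size, since the dimension in Theorem 5 grows with $L$. Our powers of $n$ and $K$ are large and have not been optimized, and we have not tested the protocols numerically. Finally, our theorems concern experimental cost. Appendix A shows that the classical work in Theorem 1 is polynomial in $L/\epsilon$ for a fixed device size, but we do not claim efficiency in the dimension.

## Appendix A: Classical cost

Fix $n$, $d$, $K$, $\lambda$ and $\delta$, and let $\mathcal C$ contain all $K$-complete gate sets on $\mathbb C^d$. We show that the protocol of Theorem 1 can be run with $(L/\epsilon)^{O(1)}$ arithmetic operations. The exponent depends on $n$ and $d$. There are two tasks: finding a survivor, and choosing the probes without listing all sequences.

**Finding a survivor.** Parameterize the channels by Kraus operators and clear the denominator $\det\tilde F$. The set $V$ is then defined by $O(\log L)$ polynomial conditions, of degree $O(L)$, in a fixed number of real variables. In a fixed number of variables, one can test such a set for emptiness and find an algebraic point in it with a number of operations polynomial in the degree and the number of conditions [20]. The point is described by a univariate polynomial of degree $L^{O(1)}$, so later arithmetic and comparisons also have polynomial cost.

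**Choosing the probes.** Given $H$, let $x(w)=(H_w,J_w)$, regarded as a vector of fixed dimension. For $|w|\le L$, its norm is $O(L)$. The identities $H_{uw}=H_uH_w$ and $J_{uw}=J_uH_w+H_uJ_w$ show that, for $|u|\le L$, the vector $x(uw)$ is the image of $x(w)$ under a linear map of norm $O(L)$.

Build lists $S_t$ of sequences of length $t$, up to the length of the current round, starting from $S_0=\{\varnothing\}$. To form $S_{t+1}$, extend every member of $S_t$ by every button. Then keep one sequence for each occupied cell of a grid of side $\zeta$ in the space of vectors $x$. Each list has $(L/\zeta)^{O(1)}$ members.

Any sequence can be converted into a listed one, one press at a time. Each replacement changes the final vector by $O(L\zeta)$, so the total change is $O(L^2\zeta)$.

In Theorem 1, the difference of two approximants is $\varphi(w)=J_w(Y)$ with $\|Y_a\|\le2K$. Take $\zeta$ to be a sufficiently small constant multiple of $\xi/L^2$. Every value of such a $\varphi$ is then within $\xi$ of its value on a listed sequence. We carry out the determinant maximization of Lemma 2 on the listed sequences alone, by exhaustive search, which has polynomial cost because $m$ is fixed. The resulting spread is at most $4mD\xi+3\xi\le6mD\xi$, so the proof of Theorem 1 is unchanged.
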